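\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{result}{Result}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\mass}{\mathrm{mass}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Ot}{\widetilde O}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\hw}{\widehat w}
\newcommand{\dz}[1]{\left\|#1\right\|_{\mathbb Z}}

\title{De-sparsification Without Assumptions:\\ Any Cut Sparsifier Suffices for Correlation Clustering}
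\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assadi, Khanna and Putterman (STOC 2025) gave a linear sketch of size $\Ot(n)$ from which correlation clustering can be approximated in polynomial time, essentially as well as from the whole graph. Their tool is \emph{de-sparsification}: turning a weighted sparsifier back into a simple graph with nearly the same cuts. Their method needs either a specially designed summary, or a spectral sparsifier of a highly connected graph. They asked whether an arbitrary cut sparsifier can be de-sparsified efficiently, and expected that it cannot.

We show that it can. Given any $(1\pm\eps)$ cut sparsifier of any simple $n$-vertex graph, we find in randomized polynomial time a simple graph that preserves every cut within $1\pm\eps^{2/3}\,\mathrm{polylog}(n)$. We also show that a polynomial loss in $\eps$ is necessary: unless $\mathsf{NP}=\mathsf{RP}$, the exponent cannot exceed $4/5$, even when the input is a spectral sparsifier.

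As a consequence, every polynomial-time $\alpha$-approximation for correlation clustering yields an $(\alpha+o(1))$-approximation that sees only a cut sparsifier of accuracy $1/\mathrm{polylog}(n)$, however it was produced.
\end{abstract}

\section{Introduction}

In correlation clustering we partition the vertices of a simple graph so as to minimize the number of edges between clusters plus the number of non-edges inside clusters. The problem has constant-factor approximations, whereas its weighted version is equivalent to multicut~\cite{DEFI06}. This is an obstacle for sublinear algorithms. A cut sparsifier~\cite{BK96} is small and nearly determines the cost of every clustering~\cite{ACGMW15,BCMT23}, but it is weighted, so the algorithms for simple graphs cannot be run on it.

\subsection{Correlation Clustering and De-sparsification}

Assadi, Khanna and Putterman~\cite{AKP25} proposed to remove the weights again. Their main theorem is a linear sketch of size $\Ot(n)$ from which one recovers, in polynomial time, a simple graph with nearly the same cuts as the input. Any classical algorithm can then be run on that graph. The sketch is designed for this purpose, and it recovers the weakly connected edges of the input explicitly. For a sparsifier $H$ of unknown origin, they obtain error $O(\eps)$ under two hypotheses: $H$ is a $(1\pm\eps)$ \emph{spectral} sparsifier, and the original graph has minimum cut $\Omega(\eps^{-2}\log n)$. They left open the question that motivated their work.
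\begin{quote}
\emph{Given only a cut sparsifier of a simple graph, is it possible to find a simple graph with approximately the same cuts in polynomial time?}
\end{quote}
They considered a negative answer likely, since they showed that checking a proposed solution is NP-hard. We give a positive answer, with neither hypothesis.

\begin{result}\label{res:main}
From any $(1\pm\eps)$ cut sparsifier of any simple $n$-vertex graph $G$, one can compute in polynomial time, with high probability, a simple graph that is a $(1\pm\eps^{2/3}\,\mathrm{polylog}(n))$ cut sparsifier of $G$. If the number of edges of $G$ is known, the output has exactly that many edges.
\end{result}

\subsection{How Much Accuracy Must Be Lost?}

With unlimited time one can achieve error $O(\eps)$. One would therefore hope for a polynomial-time algorithm with error $\eps\cdot\mathrm{polylog}(n)$, at least for spectral sparsifiers. Our second result rules this out.

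\begin{result}\label{res:hard}
Unless $\mathsf{NP}=\mathsf{RP}$, the exponent $2/3$ in Result~\ref{res:main} cannot be replaced by any constant larger than $4/5$. This holds even if the input is a $(1\pm\eps)$ spectral sparsifier.
\end{result}

In particular, the connectivity hypothesis of~\cite{AKP25} cannot be dropped while keeping their error $O(\eps)$. The best exponent lies in $[2/3,4/5]$, and we do not determine it. We have not optimized the logarithmic factors.

\subsection{Implications for Sublinear Algorithms}

Result~\ref{res:main} extends the main theorem of~\cite{AKP25} from one particular sketch to all cut sparsifiers.

\begin{result}\label{res:cc}
Suppose correlation clustering has a polynomial-time $\alpha$-approximation, for a constant $\alpha$. Then an $(\alpha+o(1))$-approximate clustering of $G$ can be computed in polynomial time, with high probability, from any $(1\pm\log^{-24}n)$ cut sparsifier of $G$. No other information about $G$ is needed.
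\end{result}

Thus every model of computation that admits cut sparsification inherits the best classical approximation ratio. For example, $\Ot(n)$ cut queries suffice (Corollary~\ref{cor:queries}). As in~\cite{AKP25}, the post-processing takes polynomial time and space and need not be sublinear.

\subsection{Our Techniques}

We keep the two-step plan of~\cite{AKP25}: find a fractional graph by convex programming, then round it. Both steps need new arguments. We work in the coordinates of a tree cut sparsifier~\cite{Rac02,HHR03} of the input $H$. In these coordinates a graph $Z$ becomes a matrix $M_Z$, whose entry $(a,b)$ is, up to sign, the weight of the edges crossing both tree cuts $a$ and $b$.

\paragraph{The fractional graph.} We never test whether two graphs approximate each other. We only need a tractable sufficient condition that the unknown graph $G$ satisfies. We use a semidefinite norm of $M_G-M_H$, and Grothendieck's inequality shows that it is $\Ot(\eps^{2/3})$.

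\paragraph{The rounding.} Independent rounding has relative error about $w^{-1/2}$ on a cut of value $w$, which is too much when $w<\eps^{-4/3}$. We show that in the rows of such light cuts, rounding the entries of $M_H$ to integers gives almost all of $M_G$. So we may require the fractional graph to have nearly integral counts in those rows.

It is NP-hard in general to round while preserving all these counts. Instead, we remove the protection of a tree cut once little fractional mass crosses it. We prove that the remaining counts can be preserved, up to a small error, by exchanging weight within disjoint cells, and that doing so halves the relevant fractional mass.

\paragraph{Hardness.} We embed many copies of an NP-hard matching problem in a graph with three scales of connectivity. In a satisfiable instance the rounding errors of different copies cancel. Conversely, any accurate simple graph must solve at least one copy.

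\subsection{Related Work}

The closest work is~\cite{AKP25}. Hardt, Srivastava and Tulsiani~\cite{HST12} studied when a graph has a dense approximation. Algorithmic versions of the Kadison--Singer theorem~\cite{EJ26} round fractional graphs with small leverage scores; they do not address weights above one or weakly connected edges. Tree cut sparsifiers were recently used to round fractional perfect matchings against all cuts~\cite{OneTree}. For correlation clustering, the algorithm of~\cite{CCL25} runs in sublinear time, and the classical ratio has since improved to $1.387$~\cite{GS26} and to slightly below $4/3$~\cite{AK26}. Result~\ref{res:cc} applies to each of these algorithms.

Several of our tools are standard. The use of Grothendieck's inequality follows Alon and Naor~\cite{AN06}, our relaxation is of the kind studied for ratio objectives in~\cite{BCMV12}, and the dyadic bucketing is in the spirit of~\cite{BL06}. Exchange steps come from pipage and dependent rounding~\cite{AS04,Sri01}; see~\cite{HO14,Ban19} for related concentration arguments. Dropping constraints with little fractional content goes back to Beck and Fiala~\cite{BF81}. Our hardness gadget resembles the restricted matching problem of~\cite{IRT78}.

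\section{Preliminaries}

\paragraph{Notation.} A graph $Z$ on $V$ is a vector of nonnegative rational weights indexed by pairs of vertices. It is \emph{fractional} if all weights lie in $[0,1]$, and \emph{simple} if they lie in $\{0,1\}$. We write $L_Z$ for its Laplacian, $\cut_Z(S)=\one_S^\top L_Z\one_S$, and $Z(X,X')$ for the weight between disjoint sets $X,X'$. A graph $H$ is a \emph{$(1\pm\eps)$ cut sparsifier} of $G$ if $|x^\top(L_H-L_G)x|\le\eps\,x^\top L_Gx$ for all $x\in\{0,1\}^V$. It is a \emph{spectral sparsifier} if this holds for all real $x$. As in~\cite{AKP25}, a sparsifier need not be sparse or a subgraph.

The distance from $x$ to the nearest integer is $\dz{x}$; this function is subadditive. Logarithms are base two, $n=|V|$ is sufficiently large, and ``with high probability'' means with probability $1-n^{-c}$ for any desired constant $c$.

\subsection{Cuts and Tree Cut Sparsifiers}

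\begin{fact}\label{fact:polar}
If $|\cut_Z(S)-\cut_H(S)|\le\beta\,\cut_H(S)$ for all $S$, then for all $X,X'\subseteq V$,
\[
|\one_X^\top(L_Z-L_H)\one_{X'}|\le\beta\,(\cut_H(X)+\cut_H(X')).
\]
For disjoint $X,X'$, the left side equals $|Z(X,X')-H(X,X')|$.
\end{fact}
\begin{proof}
Checking a single edge shows that in any graph
\[
2\cdot\one_X^\top L\one_{X'}=\cut(X\cap X')+\cut(X\cup X')-\cut(X\setminus X')-\cut(X'\setminus X).
\]
In $H$, the first two cuts on the right sum to at most $\cut_H(X)+\cut_H(X')$, and so do the last two.
\end{proof}

We use the following weak form of a known result.

\begin{proposition}[\cite{HHR03}; see also~\cite{Rac02,RST14,ADK25}]\label{prop:tree}
Let $H$ be a connected graph with at most $n$ vertices and integer weights at most $n^{O(1)}$. One can compute in time $n^{O(1)}$, with high probability, a rooted tree of depth $O(\log n)$ whose leaves are the vertices of $H$, with the following property. Give the edge above each tree node the capacity $\cut_H(a)$, where $a$ is the set of leaves below it. Then every set $S$ of leaves can be separated from the other leaves by a tree cut of capacity $O(\log^4n)\cdot\cut_H(S)$.
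\end{proposition}

\subsection{Exchange Steps}

Let $Y$ be a fractional graph. A pair $e$ is \emph{fractional} if $0<Y_e<1$. An \emph{exchange step} on two fractional pairs $e\ne f$ adds $\xi$ to $Y_e$ and subtracts $\xi$ from $Y_f$. Here $\xi$ has mean zero and takes the two extreme values that keep both weights in $[0,1]$. The step preserves the total weight and makes at least one of the two weights integral. Integral weights never change again. For a set $F$ of pairs, put
\[
\mass(F)=\sum_{e\in F}Y_e(1-Y_e).
\]

\begin{lemma}\label{lem:conc}
Consider any adaptively chosen sequence of exchange steps, with total change $\Delta Y$. Fix $F$ in advance and let $\mu$ be its initial mass.
\begin{enumerate}
\item[(a)] With high probability, $\mass(F)\le\mu+O(\log n)$ at all times.
\item[(b)] For fixed $c\in[-1,1]^F$ and $x\ge1$, with probability at least $1-2e^{-x}$ we have $|\sum_{e\in F}c_e\Delta Y_e|=O(\sqrt{\mu x}+x)$.
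\item[(c)] With high probability, $\sum_{e\in F}|\Delta Y_e|=O(\mu+\log n)$.
\end{enumerate}
\end{lemma}
The short proof is in Appendix~\ref{app}.

\section{De-sparsifying Any Cut Sparsifier: Proof of Result~\ref{res:main}}

\begin{theorem}\label{thm:main}
Let $\delta=\eps^{2/3}\log^{15}n<1$. There is a randomized polynomial-time algorithm that takes $\eps$ and a $(1\pm\eps)$ cut sparsifier $H$ of an unknown simple graph $G$ with $n$ vertices and $m$ edges. With high probability it outputs a simple $(1\pm\delta)$ cut sparsifier of $G$ with at least $m$ edges. If $m$ is supplied, the output has exactly $m$ edges.
\end{theorem}

If $\eps<1/(4n)$, Fact~\ref{fact:polar} gives $|H_{uv}-G_{uv}|\le2\eps n<1/2$, and rounding $H$ recovers $G$. So assume $\eps\ge1/(4n)$. Increasing $\eps$ by a constant factor, assume also that it is a power of $1/8$. We have
\begin{equation}\label{eq:GH}
|\cut_G(S)-\cut_H(S)|\le2\eps\,\cut_H(S)\qquad\text{for all }S.
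\end{equation}
The graphs $G$ and $H$ have the same connected components. Throughout this section, a \emph{pair} consists of two vertices in the same component, and all graphs are supported on such pairs.

\subsection{Tree Coordinates}

Every nonzero cut of $H$ has value at least $1/2$. Rounding the weights of $H$ down to multiples of $n^{-3}$ therefore changes cuts by at most a factor of two. So we may apply Proposition~\ref{prop:tree} to each component.

Let $\cN$ be the family of distinct leaf sets of the resulting trees, excluding entire components. We call its members \emph{nodes}. The family is laminar, $|\cN|\le2n$, and each vertex lies in at most $h$ nodes, for an integer $h=\Theta(\log n)$. Put $w_a=\cut_H(a)\ge1/2$. For $P\subseteq\cN$ and $y\in\{0,\pm1\}^\cN$, write $w(P)=\sum_{a\in P}w_a$ and $w(y)=\sum_a|y_a|w_a$.

For every $S\subseteq V$ there is $y\in\{0,\pm1\}^\cN$ such that
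\begin{equation}\label{eq:rep}
\one_S-\sum_ay_a\one_a\ \text{ is constant on each component},\qquad w(y)=O(h^4)\,\cut_H(S).
\end{equation}
To see this, label the tree nodes $0$ or $1$ according to the tree cut in Proposition~\ref{prop:tree}, and let $y_a$ be the label of $a$ minus the label of its parent.

For a graph $Z$, define the symmetric matrix
\[
M_Z(a,b)=\one_a^\top L_Z\one_b=\sum_eZ_e\,\chi_e(a)\chi_e(b),\qquad\text{where }\chi_{uv}(a)=\one_a(u)-\one_a(v).
\]
The orientation of the pair does not affect the product. A pair $e$ \emph{crosses} $a$ if $\chi_e(a)\ne0$, and $\partial a$ is the set of pairs crossing $a$. Each pair crosses at most $2h$ nodes. For $y$ as in~\eqref{eq:rep}, we have $\cut_Z(S)=y^\top M_Zy$. Set
\[
\theta=\eps^{2/3},\qquad\tau=4h\eps,\qquad k=\theta^{-2},\qquad D=M_G-M_H.
\]

\begin{lemma}\label{lem:D}
For all $y,z\in\{0,\pm1\}^\cN$ we have $|y^\top Dz|\le\tau(w(y)+w(z))$. For all $a$ we have $\sum_b|D(a,b)|\le6hw_a$.
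\end{lemma}
\begin{proof}
Split the support of $y$ into $2h$ groups according to sign and depth in $\cN$, and do the same for $z$. The nodes in a group $P$ are disjoint, and their union has $H$-cut at most $w(P)$. By~\eqref{eq:GH} and Fact~\ref{fact:polar}, two groups $P,Q$ contribute at most $2\eps(w(P)+w(Q))$ in absolute value. Summing over the groups gives the first bound. For the second, $\sum_b|D(a,b)|\le2h(\cut_G(a)+\cut_H(a))$.
\end{proof}

Call a node \emph{light} if $w_a\le k$, and \emph{heavy} otherwise. Call it \emph{tiny} if $w_a<1/(4\tau)$. Define $\hw_a=0$ for tiny nodes and $\hw_a=w_a$ for all others, and let $\hw(P)=\sum_{a\in P}\hw_a$. Since $1/(4\tau)=\theta^{-3/2}/(16h)$ and $\theta=O(h^{-15})$,
\begin{equation}\label{eq:tiny}
\theta w_a\ge h\ \text{ for every non-tiny node }a,\qquad\text{and}\qquad w_a<k/h^4\ \text{ for every tiny node }a.
\end{equation}

\subsection{Recovering a Nearly Integral Fractional Sparsifier}

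We find two tractable conditions satisfied by $G$. For a matrix $M$, define the semidefinite program
\[
\nu(M)=\max\Big\{\sum_{a,b}M(a,b)\langle p_a,q_b\rangle:\ \sum_aw_a(\|p_a\|^2+\|q_a\|^2)\le1,\ \
|\langle p_a,q_b\rangle|\le\min(\|p_a\|^2,\|q_b\|^2)\ \forall a,b\Big\}.
\]
Taking the scalars $\pm p_a=q_a=y_a/\sqrt{2w(y)}$ shows that
\begin{equation}\label{eq:nu}
|y^\top My|\le2\nu(M)\,w(y)\qquad\text{for all }y\in\{0,\pm1\}^\cN.
\end{equation}

\begin{lemma}\label{lem:sdp}
$\nu(D)=O(h\theta)$.
\end{lemma}
\begin{proof}
Fix feasible vectors. For integers $i$, let $P_i=\{a:2^{-i-1}<\|p_a\|^2\le2^{-i}\}$, and define $Q_i$ from the vectors $q_b$ in the same way. Put $A_i=2^{-i}w(P_i)$ and $B_j=2^{-j}w(Q_j)$, so that $\sum_iA_i+\sum_jB_j\le2$. Let $T_{ij}$ be the contribution of $P_i\times Q_j$ to the objective.

Grothendieck's inequality says that replacing signs by vectors of norm at most one increases the maximum of a bilinear form by a factor less than two (see~\cite{AN06}). With Lemma~\ref{lem:D}, it gives
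\[
|T_{ij}|\le2\cdot2^{-(i+j)/2}\,\tau\,(w(P_i)+w(Q_j))\le2\tau\,2^{|i-j|/2}(A_i+B_j).
\]
For $j\ge i$, the constraint $|\langle p_a,q_b\rangle|\le\|q_b\|^2$ and the row bound of Lemma~\ref{lem:D} give $|T_{ij}|\le2^{-j}\cdot6h\,w(P_i)$. The case $i>j$ is symmetric, so
\[
|T_{ij}|\le6h\,2^{-|i-j|}(A_i+B_j).
\]
Use the first estimate when $2^{|i-j|}\le1/\theta$, and the second otherwise. Both sums are geometric, and the total is $O(\tau\theta^{-1/2}+h\theta)=O(h\theta)$.
\end{proof}

Let $N(a,b)$ be an integer nearest to $M_H(a,b)$. The second condition says that $N$ is close to $M_G$ in the light rows. It is important that tiny nodes contribute nothing to the bound.

\begin{lemma}\label{lem:int}
For every set $P$ of light nodes and every $Q\subseteq\cN$,
\[
\sum_{a\in P,\,b\in Q}|M_G(a,b)-N(a,b)|\le O(h^3\theta)\,(\hw(P)+\hw(Q)).
\]
\end{lemma}
\begin{proof}
Call an entry \emph{wrong} if $M_G(a,b)\ne N(a,b)$. Since $M_G$ is integral, a wrong entry satisfies $|D(a,b)|\ge1/2$ and $|M_G(a,b)-N(a,b)|\le2|D(a,b)|$. It suffices to bound the sum of $|D(a,b)|$ over the wrong entries of $P\times Q$.

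\emph{Large entries.} Fix $b$, and let $\Sigma$ be the sum of $|D(a,b)|$ over the wrong entries of column $b$ with $|D(a,b)|\ge2\tau w_a$. Apply Lemma~\ref{lem:D} with $y$ the signs of these entries and $z$ the unit vector at $b$. This gives $\Sigma\le\Sigma/2+\tau w_b$, so $\Sigma\le2\tau w_b$. If $b$ is tiny, then $\Sigma<1/2$, and hence $\Sigma=0$. Thus $\Sigma\le2\tau\hw_b$. Symmetrically, the wrong entries of row $a$ with $|D(a,b)|\ge2\tau w_b$ sum to at most $2\tau\hw_a$.

\emph{Medium entries.} The remaining wrong entries, which we call medium, satisfy
\[
1/2\le|D(a,b)|<2\tau\min(w_a,w_b).
\]
Neither node of such an entry is tiny, so we may now assume that $P$ and $Q$ contain no tiny nodes. Let $t_a$ be the sum of $|D(a,b)|$ over the medium entries with $b\in Q$. The rows with $t_a<32\tau^2w_a^2$ contribute at most $32\tau^2k\,w(P)$. Group the other rows as
\[
P_j=\{a\in P:\ 2^j\le t_a/(32\tau^2w_a^2)<2^{j+1}\},\qquad j\ge0.
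\]
Since $t_a\le4n\tau w_a$ and $\tau w_a\ge1/4$, only $O(\log n)$ groups are nonempty.

Fix $j$ and put $f=2^{-j}$. Choose $z$ supported on $Q$, with independent coordinates that equal each of $+1$ and $-1$ with probability $f/2$, and are zero otherwise. For $a\in P_j$, let $X_a=\sum_bD(a,b)z_b$, summed over the medium entries. Its variance is $\sigma^2\ge ft_a/2\ge16\tau^2w_a^2$. Moreover,
\[
\E X_a^4\le3\sigma^4+4\tau^2w_a^2\sigma^2\le4\sigma^4.
\]
By H\"older's inequality, $\E|X_a|\ge\sigma^3/(\E X_a^4)^{1/2}\ge\sigma/2\ge2\tau w_a$. The other terms of $(Dz)_a$ are independent of $X_a$ and have mean zero, so $\E|(Dz)_a|\ge2\tau w_a$ as well.

Apply Lemma~\ref{lem:D} with $y$ the signs of $Dz$ on $P_j$, and take expectations. We get $2\tau w(P_j)\le\tau(w(P_j)+f\,w(Q))$, that is, $w(P_j)\le f\,w(Q)$. Therefore
\[
\sum_{a\in P_j}t_a\le2^{j+1}\cdot32\tau^2k\,w(P_j)\le64\tau^2k\,w(Q).
\]
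Altogether, the coefficient in the lemma is $O(\tau+\tau^2k\log n)=O(h^3\theta)$, because $\eps^2=\theta^3$.
\end{proof}

\begin{lemma}\label{lem:frac}
In polynomial time one can find a fractional graph $Y$ whose total weight is an integer $m'\ge m$, with $m'=m$ if $m$ is supplied, such that $\nu(M_Y-M_H)=O(h\theta)$ and
\begin{equation}\label{eq:near}
\sum_{a\in P,\,b\in Q}\dz{M_Y(a,b)}\le O(h^3\theta)\,(\hw(P)+\hw(Q))
\end{equation}
for every set $P$ of light nodes and every $Q\subseteq\cN$.
\end{lemma}
\begin{proof}
For an integer $m'$ and a large constant $C$, consider the convex program
\begin{gather*}
0\le Y_e\le1,\qquad\sum_eY_e=m',\qquad\nu(M_Y-M_H)\le Ch\theta,\\
\sum_{a\in P,\,b\in Q}|M_Y(a,b)-N(a,b)|\le Ch^3\theta\,(\hw(P)+\hw(Q))\qquad\text{for all light }P\text{ and all }Q.
\end{gather*}
For $m'=m$, the graph $G$ is feasible by Lemmas~\ref{lem:sdp} and~\ref{lem:int}.

For fixed $Y$, the violation of the last constraint is a supermodular function of $(P,Q)$, so it can be maximized exactly in polynomial time. Fixing the signs inside the absolute values then gives a violated linear inequality. By solving the semidefinite program approximately, we either certify $\nu(M_Y-M_H)\le2Ch\theta$, or find a feasible rational Gram matrix of value above $Ch\theta$. The latter also gives a valid linear inequality that $Y$ violates. All these inequalities have polynomial bit length, independent of $Y$.

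The ellipsoid method~\cite[Theorem 6.4.1]{GLS88} therefore either returns a rational point that passes all these tests, or correctly reports that the program is infeasible. If $m$ is not supplied, we try all $m'\le\binom n2$ and keep the largest one for which a point is returned. Finally,~\eqref{eq:near} holds because $N$ is integral.
\end{proof}

By~\eqref{eq:nu}, this graph also satisfies $\cut_Y(a)\le2w_a$ for every node $a$.

\subsection{Rounding the Fractional Sparsifier}

\begin{lemma}\label{lem:round}
Given $Y$ from Lemma~\ref{lem:frac}, one can compute in polynomial time, with high probability, a simple graph $Z$ of the same total weight such that
\[
|y^\top(M_Z-M_Y)y|\le O(h^{10}\theta)\,w(y)\qquad\text{for all }y\in\{0,\pm1\}^\cN.
\]
\end{lemma}

In the proof, $Y$ denotes the current fractional graph, which changes only by exchange steps. For $s\ge1$ define
\[
\kappa_s=\theta h^{4(s-1)},\qquad\gamma_s=h^5\kappa_s,\qquad\omega_1=0,\qquad\omega_{s+1}=\kappa_sk.
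\]
Let $T=O(\log n)$ be the largest index with $\kappa_T\le1$. The \emph{rank} of a node $a$ is the largest $r\le T+1$ with $\omega_r\le w_a$. Nodes of rank at most $T$ are light. Nodes of rank $T+1$ have weight above $k/h^4$, so they are not tiny by~\eqref{eq:tiny}.

\paragraph{Active pairs and cells.} Stage $s\le T$ maintains a shrinking set $\cR$ of \emph{protected} nodes. A pair is \emph{active} if it crosses a protected node of rank $s$. Let $\cA$ be the set of active pairs; it shrinks with $\cR$.

Two vertices of a component lie in the same \emph{coarse class} if no light protected node separates them. They lie in the same \emph{fine class} if no protected node separates them. Between two coarse classes, either all pairs are active or none is. In the first case, some protected node $a^*$ of rank $s$ contains one of the classes, say $K$, and is disjoint from the other, say $K'$. Fix one such choice for these two classes. Their \emph{cells} are the sets $K\times K''$, where $K''$ ranges over the fine classes inside $K'$. The cells partition $\cA$.

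\paragraph{The algorithm.} For $s=1,\dots,T$, let $\cR$ be the set of nodes of rank at least $s$, and repeat the following.
\begin{enumerate}
\item While some $a\in\cR$ has $\mass(\cA\cap\partial a)\le\gamma_s\hw_a$, remove it from $\cR$ and update $\cA$.
\item If $\cR$ has no node of rank $s$, end the stage.
\item Run an \emph{epoch}: keeping $\cR$ and the cells fixed, perform exchange steps within cells until each cell has at most one fractional pair.
\end{enumerate}
Stage $T+1$ consists of one epoch in which $\cR=\emptyset$ and all pairs form a single cell. At most one fractional pair can remain after it. The total weight is an integer, so none remains, and we output $Z=Y$.

We abort if a stage exceeds $3\log n$ epochs, and we will show that this is unlikely. There are thus $O(h^2)$ epochs. We may take a union bound over polynomially many applications of Lemma~\ref{lem:conc}, each conditioned on the past.

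\paragraph{The effect of one epoch.} Fix an epoch of stage $s$, and let $r(a)=\min(s,\rk(a))$. Define a set $F_a\subseteq\partial a$ for each node as follows.
\begin{itemize}
\item If $\rk(a)<s$ or $s=T+1$, then $F_a=\partial a$.
\item If $a$ was removed in the current stage, then $F_a$ is the set $\cA\cap\partial a$ at the time of its removal.
\item If $a$ is protected and heavy, then $F_a$ consists of the pairs that cross both $a$ and some protected node of rank $s$ containing $a$.
\item If $a$ is protected and light, then $F_a=\emptyset$.
\end{itemize}

\begin{claim}\label{clm:mass}
With high probability, at the start of the epoch, $\mass(F_a)=O(\gamma_{r(a)}\hw_a)$ for every node $a$, and $\mass(F_a)=O(\kappa_s\hw_a)$ for every $a\in\cR$.
\end{claim}
\begin{proof}
A node of rank $r\le T$ is removed during stage $r$, at a time when all pairs crossing it are active. So if $\rk(a)<s$, or if $a$ was removed in the current stage, then $F_a$ had mass at most $\gamma_{r(a)}\hw_a$ at an earlier time. If $a$ is tiny, this mass was zero and stays zero. Otherwise it grows by $O(\log n)$ by Lemma~\ref{lem:conc}(a), and~\eqref{eq:tiny} absorbs this term.

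Lemma~\ref{lem:conc}(a) also gives $\mass(\partial a)\le2w_a+O(\log n)$ for all nodes at all times. This settles the nodes of rank $T+1$ in stage $T+1$, since $\gamma_{T+1}\ge1$.

Finally, let $a$ be protected and heavy, with $F_a\neq\emptyset$. Then $F_a\subseteq\partial a^*$, where $a^*$ is the smallest protected node of rank $s$ containing $a$. Hence
\[
\mass(F_a)\le2\omega_{s+1}+O(\log n)=O(\kappa_sk)=O(\kappa_sw_a).\qedhere
\]
\end{proof}

Let $\Delta Y$ and $E$ be the changes of $Y$ and $M_Y$ during the epoch.

\begin{claim}\label{clm:support}
We can write $E(a,b)=\sum_ec^{ab}_e\Delta Y_e$, where the coefficients $c^{ab}_e\in\{0,\pm1\}$ are determined at the start of the epoch and vanish outside $(F_a\cup F_b)\cap\partial a\cap\partial b$. If $r(a)<r(b)$, they vanish outside $F_a\cap\partial b$.
\end{claim}
\begin{proof}
We start from $E(a,b)=\sum_e\chi_e(a)\chi_e(b)\Delta Y_e$. If $a$ is not protected, every pair crossing $a$ that can change in the epoch belongs to $F_a$, and we are done. This covers the case $r(a)<r(b)$. The same argument applies if $b$ is not protected.

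Suppose both nodes are protected, and consider a cell $K\times K''$. Neither node splits $K''$. If neither splits $K$, then $\chi_e(a)\chi_e(b)$ is constant on the cell. The total weight of the cell is preserved, so we may drop the cell from the sum.

Otherwise, say that $a$ splits $K$. Then $a$ is heavy. Let $a^*\supseteq K$ be the protected node of rank $s$ used to define the cell. The node $a$ meets $a^*$ and does not contain it, so $a\subset a^*$ by laminarity. Every pair of the cell crosses $a^*$. Hence every pair of the cell that crosses $a$ lies in $F_a$.
\end{proof}

Write $E=\sum_{r\le s}E_r$, where $E_r$ keeps the entries with $\min(r(a),r(b))=r$. Only nodes of rank at least $r$ occur in $E_r$. By Claim~\ref{clm:support}, an entry of $E_r$ involves only the sets $F_a$ of those of its two nodes that have $r(a)=r$. Each such set has mass $O(\gamma_r\hw_a)$.

\begin{claim}\label{clm:epoch}
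With high probability, the following hold for all $r\le s$ and all $P,Q\subseteq\cN$.
\begin{enumerate}
\item[(i)] $\sum_{a\in P,b\in Q}|E_r(a,b)|\le O(h\gamma_r)(\hw(P)+\hw(Q))$.
\item[(ii)] If $P,Q\subseteq\cR$, then $\sum_{a\in P,b\in Q}|E(a,b)|\le O(h\kappa_s)(\hw(P)+\hw(Q))$.
\item[(iii)] $|y^\top E_ry|\le O(h^7\theta)\,w(y)$ for all $y\in\{0,\pm1\}^\cN$.
\end{enumerate}
\end{claim}
\begin{proof}
By Claim~\ref{clm:mass}, Lemma~\ref{lem:conc}(c) and~\eqref{eq:tiny}, the sum $\sum_{e\in F_a}|\Delta Y_e|$ is $O(\gamma_{r(a)}\hw_a)$, and it is $O(\kappa_s\hw_a)$ for protected $a$. For tiny $a$ it is zero, since $F_a$ has no fractional pair. Each pair of $F_a$ occurs in at most $2h$ entries of the row, or of the column, of $a$. This proves (i) and (ii).

For $r=1$, part (iii) follows from (i), as $\gamma_1=h^5\theta$. Let $r\ge2$. We may assume that $y$ is nonzero and supported on nodes of rank at least $r$. Its support then has size $\ell\le w(y)/\omega_r$. By Claim~\ref{clm:support}, $y^\top E_ry$ is a fixed linear function of $\Delta Y$. Its coefficients have absolute value at most $4h^2$, and they are supported on a set of mass $O(\gamma_rw(y))$.

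There are at most $(4n)^\ell$ vectors $y$ with support size $\ell$. Apply Lemma~\ref{lem:conc}(b) with $x=\Theta(\ell\log n)$ and take a union bound over all $\ell$ and $y$. We obtain
\[
|y^\top E_ry|\le O(h^2)\Big(\sqrt{\gamma_rw(y)\,\ell h}+\ell h\Big)\le O(h^2)\Big(\sqrt{\gamma_rh/\omega_r}+h/\omega_r\Big)w(y).
\]
Since $\gamma_r/\omega_r=h^9\theta^2$ and $\omega_r\ge1/\theta$, this is $O(h^7\theta)w(y)$.
\end{proof}

\paragraph{Progress.} It remains to show that the stages end quickly. This is where near-integrality is used.

\begin{claim}\label{clm:progress}
If the conclusions of Claim~\ref{clm:epoch} hold in every epoch, the algorithm does not abort.
\end{claim}
\begin{proof}
Consider the start of an epoch in stage $s\le T$. Let $P$ be the set of light protected nodes. We bound the distance from integrality of the entries in $P\times\cR$ by adding three contributions.
\begin{itemize}
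\item The initial distance is bounded by~\eqref{eq:near}.
\item In each of the $O(h)$ epochs of an earlier stage $r$, the changes of these entries belonged to $E_r$. They are bounded by Claim~\ref{clm:epoch}(i).
\item In each of the $O(h)$ earlier epochs of the current stage, both nodes were protected. These changes are bounded by Claim~\ref{clm:epoch}(ii).
\end{itemize}
Together these give
\begin{equation}\label{eq:inv}
\sum_{a\in P,\,b\in\cR}\dz{M_Y(a,b)}\le O\Big(h^3\theta+\sum_{r<s}h^2\gamma_r+h^2\kappa_s\Big)\hw(\cR)=O(\gamma_s/h^2)\,\hw(\cR).
\end{equation}

A fine class is obtained from a protected node, or from a whole component, by deleting the maximal protected nodes strictly inside it. So its indicator is a signed sum of indicators of protected nodes, plus possibly the indicator of a component, which $L_Y$ annihilates. Each node occurs in the expressions of at most two fine classes. The same holds for coarse classes, with $P$ in place of $\cR$.

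Consequently, the weight $Y(K,K'')=-\one_K^\top L_Y\one_{K''}$ of a cell is a signed sum of entries $M_Y(a,b)$ with $a\in P$ and $b\in\cR$, and each entry is used by at most four cells. The epoch preserves the weight of each cell and leaves at most one fractional pair in it. So the mass of the cell afterwards is at most $\dz{Y(K,K'')}$. By~\eqref{eq:inv},
\begin{equation}\label{eq:after}
\mass_{\rm after}(\cA)\le O(\gamma_s/h^2)\,\hw(\cR).
\end{equation}
On the other hand, no node could be removed in Step~1 when the epoch began. Hence
\[
\gamma_s\hw(\cR)\le\sum_{a\in\cR}\mass_{\rm before}(\cA\cap\partial a)\le2h\cdot\mass_{\rm before}(\cA).
\]
Thus each epoch multiplies the active mass by at most $O(1/h)\le1/2$, and Step~1 cannot increase it.

After $\lceil2\log n\rceil$ epochs the active mass is at most one. Step~1 then removes every non-tiny node, by~\eqref{eq:tiny}. Now $\hw(\cR)=0$, so by~\eqref{eq:after} one more epoch makes the active mass zero. Step~1 then removes all remaining nodes.
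\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
There are at most $\binom n2$ exchange steps, and all weights remain multiples of a common denominator of the initial weights. So the running time is polynomial. With high probability the algorithm does not abort, by Claim~\ref{clm:progress}. The total change of $M_Y$ is a sum of $O(h^3)$ matrices $E_r$, namely $O(h)$ for each of the $O(h^2)$ epochs. Claim~\ref{clm:epoch}(iii) bounds each of them.
\end{proof}

\subsection{Concluding the Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Compute $Y$ by Lemma~\ref{lem:frac} and round it to $Z$ by Lemma~\ref{lem:round}. Then $Z$ is simple and has $m'$ edges. For any $S\subseteq V$, take $y$ as in~\eqref{eq:rep}. By~\eqref{eq:nu} and the two lemmas,
\[
|\cut_Z(S)-\cut_H(S)|\le|y^\top(M_Z-M_Y)y|+|y^\top(M_Y-M_H)y|=O(h^{14}\theta)\,\cut_H(S).
\]
Since $H$ is a $(1\pm\eps)$ cut sparsifier of $G$, the graph $Z$ approximates every cut of $G$ with relative error $O(\eps^{2/3}\log^{14}n)\le\delta$.
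\end{proof}

\section{A Polynomial Loss Is Necessary: Proof of Result~\ref{res:hard}}

\begin{theorem}\label{thm:hard}
Fix $\zeta\in(0,1/5]$. Suppose that a randomized polynomial-time algorithm, given $\eps$, $m$, and a $(1\pm\eps)$ spectral sparsifier of a simple graph $G$ with $n$ vertices and $m$ edges, outputs a simple $(1\pm\eps^{4/5+\zeta}n^{o(1)})$ cut sparsifier of $G$ with probability at least $2/3$. Then $\mathsf{NP}=\mathsf{RP}$. This holds even if the algorithm is only required to work for $\eps\le n^{-1/4}$.
\end{theorem}

We reduce from positive $2$-in-$4$ SAT. Each clause lists four variables, and a solution is an assignment that makes exactly two of them true in every clause. This problem is NP-complete by Schaefer's theorem~\cite{Sch78}. Let the formula have $\ell$ clauses; by repeating clauses we may assume that $\ell$ is large.

\subsection{The Construction}

\paragraph{The template.} We first build a bipartite graph $\Gamma$. For each occurrence $o$ of a variable in a clause, create left vertices $p_o,p'_o$ and right vertices $q_o,q'_o$. Order the occurrences of each variable cyclically, and let $o^+$ be the successor of $o$. Add
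\[
\text{the \emph{true} edges }\ p_oq_o,\ \ p'_oq'_o\qquad\text{and the \emph{false} edges }\ p_oq'_o,\ \ p'_oq_{o^+}.
\]
Then $\Gamma$ has $8\ell$ vertices on each side and $16\ell$ edges. Each variable gives one cycle, whose edges alternate between true and false. Thus perfect matchings correspond to assignments.

For $1\le j\le\ell$, let the left group $A_j$ and the right group $B_j$ consist of the vertices $p_o$ and $q_o$, respectively, of the four occurrences in clause $j$. Let $A_0$ consist of all $p'_o$, and $B_0$ of all $q'_o$. A perfect matching is a solution exactly when it has two edges between $A_j$ and $B_j$ for each $j\ge1$.

\paragraph{The graph $H$.} Let $t$ be the least power of two that is at least $\ell^{1/\zeta}$, and put $\mu=t^2$. Create $\mu$ left \emph{sites} and $\mu$ right sites. A site consists of disjoint cliques $C_0,\dots,C_\ell$ of size $t^4$, together with a matching of size $t^3$ between $C_j$ and $C_0$ for each $j\ge1$. All these edges have weight one.

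In each left site, designate vertices of $C_j$ as copies of the vertices of $A_j$, for $0\le j\le\ell$. Do the same with $B_j$ in each right site. The designated vertices are called \emph{terminals}. Between every left site $I$ and every right site $J$, place a copy of $\Gamma$ on their terminals, with all weights $1/2$.

The graph $H$ has $n=2(\ell+1)t^6\le t^8$ vertices, so its size is polynomial in $\ell$. Its cuts satisfy
\begin{equation}\label{eq:cuts}
\cut_H(\text{a site})=8\ell t^2,\qquad\cut_H(C_j)\le2t^3\ \ (j\ge1),\qquad\cut_H(\text{a terminal})\le2t^4.
\end{equation}

\subsection{Solutions Give Accurate Simple Graphs}

\begin{lemma}\label{lem:complete}
If the formula has a solution, then $H$ is a $(1\pm32t^{-5/2})$ spectral sparsifier of a simple graph with the same total weight.
\end{lemma}
\begin{proof}
Index a matrix $X$ by the left and right vertices of $\Gamma$. Its entry is $+1$ on the matching of the solution, $-1$ on the other edges of $\Gamma$, and zero elsewhere. Then $\|X\|\le2$, and all row and column sums of $X$ vanish.

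The sum of $X$ over every block $A_i\times B_j$ also vanishes. Indeed, for $j\ge1$, each of the blocks $A_j\times B_j$, $A_j\times B_0$ and $A_0\times B_j$ has one edge for each occurrence in clause $j$, and exactly two of these four edges are matched. The block $A_0\times B_0$ has one true edge for every occurrence, and half of these are matched. The other blocks are empty.

Let $\sigma$ be a $\mu\times\mu$ Hadamard matrix, so $\|\sigma\|=t$. Form $G$ from $H$ as follows. In the copy $(I,J)$ of $\Gamma$, give weight one to the matching of the solution if $\sigma_{IJ}=1$, and to the complementary matching otherwise. Delete the other edges of the copy. Then $G$ is simple and has the same weighted degrees as $H$. For $x\in\mathbb R^V$, with restrictions $x_L,x_R$ to the left and right terminals,
\[
x^\top(L_G-L_H)x=-x_L^\top(\sigma\otimes X)x_R.
\]

Let $\cE=x^\top L_Hx$. Within a site, let $\bar x_j$ be the mean of $x$ on $C_j$. For a terminal $v\in C_j$ write $x_v=c_v+g_v+f_v$, where
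\[
c_v=\bar x_0,\qquad g_v=\bar x_j-\bar x_0,\qquad f_v=x_v-\bar x_j.
\]
The edges of a clique $C_j$ contribute $t^4\sum_{v\in C_j}(x_v-\bar x_j)^2$ to $\cE$. Hence $\|f\|^2\le\cE/t^4$. For each of the $t^3$ matching edges $uv$ from $C_j$ to $C_0$,
\[
(\bar x_j-\bar x_0)^2\le3\big((\bar x_j-x_u)^2+(x_u-x_v)^2+(x_v-\bar x_0)^2\big).
\]
Sum this over all these edges, all $j$ and all sites. Since $\ell\le t^4$, the right sides total at most $3\cE$. Each $C_j$ with $j\ge1$ has four terminals, so $\|g\|^2\le12\cE/t^3$.

All terms of the bilinear form that involve $c$ vanish, because the row and column sums of $X$ are zero. The term pairing $g$ with $g$ vanishes because the block sums are zero. Therefore
\[
|x^\top(L_G-L_H)x|\le2t\,(\|f\|^2+2\|f\|\|g\|)\le16t^{-5/2}\cE.
\]
Finally, $\cE\le2x^\top L_Gx$ because $16t^{-5/2}\le1/2$.
\end{proof}

\subsection{Accurate Simple Graphs Give Solutions}

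\begin{lemma}\label{lem:sound}
Let $\beta=1/(200\ell t^2)$. Suppose $Z$ is simple and $|\cut_Z(S)-\cut_H(S)|\le\beta\,\cut_H(S)$ for all $S$. Then for some left site $I$ and right site $J$, the edges of $Z$ between $I$ and $J$ form a perfect matching of their copy of $\Gamma$, and this matching is a solution.
\end{lemma}
\begin{proof}
We apply Fact~\ref{fact:polar} with the bounds~\eqref{eq:cuts}. First, $|Z(I,J)-8\ell|\le16\beta\ell t^2<1$. So $Z$ has exactly $8\ell$ edges between every left site $I$ and right site $J$. We now discard three kinds of site pairs.

\emph{Pairs with an edge outside their copy of $\Gamma$.} For an edge $pq$ of $\Gamma$, let $P$ and $Q$ be the sets of all copies of $p$ and of $q$. Then
\[
Z(P,Q)\ge\mu^2/2-4\beta\mu t^4=\mu^2/2-4\beta t^2\mu^2.
\]
Summing over the $16\ell$ edges of $\Gamma$, at least $8\ell\mu^2-0.32\mu^2$ edges of $Z$ lie in the copies of $\Gamma$. There are exactly $8\ell\mu^2$ edges between left and right sites. So we discard at most $0.32\mu^2$ pairs.

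\emph{Pairs in which a terminal has degree at least two.} Fix a terminal $v$. Suppose it has at least two $Z$-edges to each of $d$ sites on the opposite side. Its $H$-weight to each such site is one. Comparing $Z$ and $H$ between $v$ and the union of these sites gives $d\le\beta(2t^4+8\ell t^2d)$, so $d\le3\beta t^2\mu$. There are $16\ell\mu$ terminals, so we discard at most $0.24\mu^2$ pairs.

\emph{Pairs with a wrong clause count.} Fix $j\ge1$. Let $\Delta_{IJ}$ be the number of $Z$-edges between the cliques $C_j$ of sites $I$ and $J$, minus two. The $H$-weight between these cliques is two. Hence the sum of $\Delta$ over any submatrix has absolute value at most $4\beta\mu t^3$, and $|y^\top\Delta z|\le16\beta\mu t^3$ for all sign vectors $y,z$.

Choose $z$ uniformly at random and let $y$ be the signs of $\Delta z$. Khintchine's inequality $\E|\langle v,z\rangle|\ge\|v\|_2/2$ gives $\sum_I\|\Delta_I\|_2\le32\beta\mu t^3$, where $\Delta_I$ is row $I$. An integer vector $v$ with $\mu$ coordinates has at most $\sqrt\mu\,\|v\|_2$ nonzero entries. So $\Delta$ has at most $32\beta t^2\mu^2$ nonzero entries. Over all $j$, we discard at most $0.16\mu^2$ pairs.

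In total we discard at most $0.72\mu^2$ of the $\mu^2$ site pairs. In any remaining pair, $Z$ has $8\ell$ edges, all in $\Gamma$, and no two share a vertex. They form a perfect matching with exactly two edges between $A_j$ and $B_j$ for every $j\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Run the assumed algorithm on $H$ for its polynomial time bound, with $\eps=32t^{-5/2}\le n^{-1/4}$ and with $m$ the total weight of $H$. Accept if some pair of sites in the output encodes a solution. We never accept an unsatisfiable formula.

If the formula is satisfiable, the input is valid by Lemma~\ref{lem:complete}. With probability at least $2/3$, the output approximates all cuts of $H$ with relative error at most
\[
2\big(\eps^{4/5+\zeta}n^{o(1)}+\eps\big)\le t^{-2-5\zeta/2+o(1)}.
\]
Since $\ell\le t^\zeta$, this is at most $\beta$ for large $\ell$. By Lemma~\ref{lem:sound}, we then accept.
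\end{proof}

\section{Correlation Clustering and Sublinear Algorithms: Proof of Result~\ref{res:cc}}

The reduction from clustering costs to cuts is from~\cite{ACGMW15,BCMT23,AKP25}. In~\cite{AKP25} the recovered graph must have exactly as many edges as $G$. We observe that at least as many edges is enough.

\begin{theorem}\label{thm:cc}
Suppose correlation clustering on simple graphs has a polynomial-time $\alpha$-approximation, and let $\delta=\eps^{2/3}\log^{15}n<1/2$. Given $\eps$ and a $(1\pm\eps)$ cut sparsifier of a simple graph $G$, one can compute in polynomial time, with high probability, a clustering of $G$ with approximation ratio $\alpha(1+2\delta)/(1-2\delta)$.
\end{theorem}
\begin{proof}
For a simple graph $Z$ and a partition $\Pi$ of $V$, the clustering cost is
\[
\CC_Z(\Pi)=\sum_{U\in\Pi}\cut_Z(U)+\sum_{U\in\Pi}\binom{|U|}2-|E(Z)|.
\]
Let $Z$ be the output of Theorem~\ref{thm:main}, and put $d=|E(Z)|-|E(G)|\ge0$. Since $\sum_{U\in\Pi}\cut_G(U)\le2\,\CC_G(\Pi)$, every partition satisfies
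\[
|\CC_Z(\Pi)+d-\CC_G(\Pi)|\le2\delta\,\CC_G(\Pi).
\]
Let $\Pi$ be an $\alpha$-approximate clustering of $Z$, and let $\Pi^*$ be an optimal clustering of $G$. As $\alpha\ge1$ and $d\ge0$,
\[
(1-2\delta)\CC_G(\Pi)\le\CC_Z(\Pi)+d\le\alpha\big(\CC_Z(\Pi^*)+d\big)\le\alpha(1+2\delta)\CC_G(\Pi^*).\qedhere
\]
\end{proof}

Taking $\eps=\log^{-24}n$ gives $\delta=1/\log n$ and proves Result~\ref{res:cc}. The main theorem of~\cite{AKP25} follows by applying it to the cut sparsifier sketch of~\cite{AGM12}. It also applies when we can only ask for the values of cuts.

\begin{corollary}\label{cor:queries}
Any polynomial-time $\alpha$-approximation for correlation clustering, with $\alpha$ constant, yields a randomized polynomial-time $(\alpha+o(1))$-approximation that accesses the graph only through $\Ot(n)$ cut queries.
\end{corollary}
\begin{proof}
Rubinstein, Schramm and Weinberg~\cite{RSW18} construct a $(1\pm\eps)$ cut sparsifier of a simple graph, with high probability, in polynomial time and with $\Ot(n\cdot\mathrm{poly}(1/\eps))$ cut queries. Apply Theorem~\ref{thm:cc} with $\eps=\log^{-24}n$.
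\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADK25} D. Agassy, D. Dorfman, H. Kaplan. Improved tree sparsifiers in near-linear time. arXiv:2511.06574.
\bibitem{AS04} A. Ageev, M. Sviridenko. Pipage rounding: a new method of constructing algorithms with proven performance guarantee. \emph{J. Comb. Optim.}, 2004.
\bibitem{ACGMW15} K. Ahn, G. Cormode, S. Guha, A. McGregor, A. Wirth. Correlation clustering in data streams. ICML 2015.
\bibitem{AGM12} K. Ahn, S. Guha, A. McGregor. Graph sketches: sparsification, spanners, and subgraphs. PODS 2012.
\bibitem{AN06} N. Alon, A. Naor. Approximating the cut-norm via Grothendieck's inequality. \emph{SIAM J. Comput.}, 2006.
\bibitem{AKP25} S. Assadi, S. Khanna, A. Putterman. Correlation clustering and (de)sparsification: graph sketches can match classical algorithms. STOC 2025.
\bibitem{AK26} S. Azizeddin, E. Kipouridis. Correlation clustering beyond the integrality gap of the cluster LP. arXiv:2612.40007.
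\bibitem{Ban19} N. Bansal. On a generalization of iterated and randomized rounding. STOC 2019.
\bibitem{BF81} J. Beck, T. Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.}, 1981.
\bibitem{BCMT23} S. Behnezhad, M. Charikar, W. Ma, L.-Y. Tan. Single-pass streaming algorithms for correlation clustering. SODA 2023.
\bibitem{BK96} A. Bencz\'ur, D. Karger. Approximating $s$-$t$ minimum cuts in $\Ot(n^2)$ time. STOC 1996.
\bibitem{BCMV12} A. Bhaskara, M. Charikar, R. Manokaran, A. Vijayaraghavan. On quadratic programming with a ratio objective. ICALP 2012.
\bibitem{BL06} Y. Bilu, N. Linial. Lifts, discrepancy and nearly optimal spectral gap. \emph{Combinatorica}, 2006.
\bibitem{CCL25} N. Cao et al. Solving the correlation cluster LP in sublinear time. arXiv:2503.20883.
\bibitem{DEFI06} E. Demaine, D. Emanuel, A. Fiat, N. Immorlica. Correlation clustering in general weighted graphs. \emph{Theor. Comput. Sci.}, 2006.
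\bibitem{EJ26} E. Ezeunala, H. Jiang. Kadison--Singer in deterministic polynomial time. arXiv:2609.17266.
\bibitem{GS26} D. Garc\'ia-Soriano, A. Schohn. Approximate dual separation for the cluster LP: a 1.387-approximation for correlation clustering. arXiv:2607.27829.
\bibitem{GLS88} M. Gr\"otschel, L. Lov\'asz, A. Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.
\bibitem{HST12} M. Hardt, N. Srivastava, M. Tulsiani. Graph densification. ITCS 2012.
\bibitem{HHR03} C. Harrelson, K. Hildrum, S. Rao. A polynomial-time tree decomposition to minimize congestion. SPAA 2003.
\bibitem{HO14} N. Harvey, N. Olver. Pipage rounding, pessimistic estimators and matrix concentration. SODA 2014.
\bibitem{IRT78} A. Itai, M. Rodeh, S. Tanimoto. Some matching problems for bipartite graphs. \emph{J. ACM}, 1978.
\bibitem{OneTree} One tree for all cuts: tight bounds and polynomial-time constructions. arXiv:2612.47002.
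\bibitem{Rac02} H. R\"acke. Minimizing congestion in general networks. FOCS 2002.
\bibitem{RST14} H. R\"acke, C. Shah, H. T\"aubig. Computing cut-based hierarchical decompositions in almost linear time. SODA 2014.
\bibitem{RSW18} A. Rubinstein, T. Schramm, S. M. Weinberg. Computing exact minimum cuts without knowing the graph. ITCS 2018.
\bibitem{Sch78} T. Schaefer. The complexity of satisfiability problems. STOC 1978.
\bibitem{Sri01} A. Srinivasan. Distributions on level-sets with applications to approximation algorithms. FOCS 2001.
\end{thebibliography}

\appendix
\section{Proof of Lemma~\ref{lem:conc}}\label{app}

Fix $c\in[-1,1]^F$ and $0<\lambda\le1/18$, and define
\[
\Phi=\lambda\sum_{e\in F}c_eY_e+18\lambda^2\,\mass(F).
\]
Consider an exchange step of size $\xi$, and let $j\in\{0,1,2\}$ be the number of its pairs that lie in $F$. The step changes $\Phi$ by $\Delta\Phi=b\xi-18j\lambda^2\xi^2$, where $b$ is determined before the step and $|b|\le j(\lambda+18\lambda^2)\le2j\lambda$. Hence $|\Delta\Phi|\le3j\lambda|\xi|\le1$. Using $e^u\le1+u+u^2$ for $|u|\le1$, we get
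\[
\E\,e^{\Delta\Phi}\le1+(9j^2-18j)\lambda^2\,\E\xi^2\le1.
\]
So $e^\Phi$ is a nonnegative supermartingale.

For (a), take $c=0$ and $\lambda=1/18$. The maximal inequality for nonnegative supermartingales shows that $\mass(F)$ ever exceeds $\mu+18x$ with probability at most $e^{-x}$.

For (b), the final mass is nonnegative, so $\E\exp(\lambda\sum_{e\in F}c_e\Delta Y_e)\le\exp(18\lambda^2\mu)$. Apply Markov's inequality to $c$ and to $-c$, with $\lambda=\min(1/18,\sqrt{x/\mu})$. If $\mu=0$, nothing in $F$ changes.

For (c), let $r_e\in\{0,1\}$ be an integer nearest to the initial weight $Y_e$. Then
\[
|\Delta Y_e|\le|Y_e+\Delta Y_e-r_e|+|Y_e-r_e|=2|Y_e-r_e|+(1-2r_e)\Delta Y_e.
\]
Since $|Y_e-r_e|\le2Y_e(1-Y_e)$, the first terms sum to at most $4\mu$. By (b), the second terms sum to $O(\mu+\log n)$ with high probability. \qed

\end{document}
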